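# The renormalized double scaling limit of O($N$) sigma models with stable $A_k$ singularities in dimensions $D=2$ and $D=3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For single-vector O($N$) sigma models on a periodic lattice with small hopping parameter, the double scaling limit is proved to exist at every stable superrenormalizable $A_k$ singularity in two and three dimensions. The singlet field converges to a $P(\Phi)_2$ field of any prescribed even degree $k+1\ge4$, or to the $\Phi^4_3$ field. The proof is nonperturbative and determines the counter terms by a finite recursion. In particular, the bound $k\le2$ in the exceptional dimension $D=3$ does not hold on the lattice.

## 1 Introduction

In a double scaling limit the number $N$ of field components grows while the couplings approach a critical point, so that all orders in $1/N$ remain comparable. The idea was carried over from matrix models to O($N$) vector models in [1, 2, 3]. In positive dimension the limit is expected to be an interacting scalar field theory for the singlet $\vec S^{\,2}$.

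Maeder and Rühl [4] computed the critical couplings, indices and susceptibility matrix for all singularities $A_k$ by the saddle point method. For $D\ge2$ they left out the renormalization of the singlet theory. They also found exceptional dimensions, among them $D=3$, where only $k\le2$ occurs.

Eyal, Moshe, Nishigaki and Zinn-Justin [5] obtained the logarithms for $D=2$ by normal ordering a local approximation of the action. For $D=3$ and a vector mass small against the cutoff, they too concluded that a $(\vec S^{\,2})^3$ interaction gives at most $A_2$; see also [6]. Caracciolo, Mognetti and Pelissetto [7] and Mognetti [8] analysed related lattice models, including multicritical points and the shifts of the couplings caused by irrelevant vertices. These works are the closest to ours. They argue by power counting and perturbation theory, without control of remainders or large fields.

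The rigorous large-$N$ results known to us, such as [9, 10, 11, 12], concern Gaussian limits and expansions around them. Interacting Euclidean fields have been derived from other systems, for example the Ising–Kac model [13] and the Bose gas [14]. We know of no proof that a vector model has an interacting double scaling limit for $D\ge2$.

We give such a proof for

$$D=2,\quad k=3,5,7,\dots,\qquad\text{and}\qquad D=3,\quad k=3. \tag{1}$$

These are all the stable superrenormalizable cases in integer dimension $D\ge2$. The lattice has side

$$L\sim N^{\frac{k-1}{2(k+1)-D(k-1)}},$$

and the potential is a polynomial of the minimal degree $k$ in $\vec S^{\,2}$. Every deformation of the singularity is attained, with no restriction on the strength of the limiting interaction. The precise statement is in Section 6.

In Section 2 we integrate out the angular variables uniformly in $N$. Uniform control at high temperature goes back to [9, 10]; we give a short argument for the form needed here. In Section 3 we construct the singularity and prove its global stability.

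Section 4 fixes the counter terms with Polchinski's flow equation [15] and the inductive method of [16]. Section 5 shows that a finite order of this flow describes the true measure. It uses the stochastic interpretation of the flow [17, 18], the idea of working with a truncated flow [19], and a maximum principle in the spirit of [20]. No cluster expansion is needed, because the volume is only a power of $N$.

The limit is taken in Section 6, where we also extract the logarithms. Section 7 lists the cases that remain open.

## 2 The model

Let $(D,k)$ be as in (1), and set

$$d=\frac{D-2}{2},\qquad \alpha=\frac{2}{k-1}-d\in(0,1].$$

The lattice is $(\mathbb Z/L\mathbb Z)^D$, with $L$ a large power of 2. The spins $\vec S_x\in\mathbb R^N$ have the weight $e^{-NS}$, where

$$S=-\kappa\sum_{\langle xy\rangle}\vec S_x\cdot\vec S_y+\sum_xU(\vec S_x^{\,2}),\qquad U(\sigma)=\sum_{r=1}^k\frac{f_r}{r}\sigma^r. \tag{2}$$

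Up to a rescaling of $\vec S$ and a shift of $f_1$, this is the lattice form of the action in [4]. Additive constants in actions are ignored. The hopping parameter $\kappa>0$ is smaller than a constant $\kappa_0(D,k)$. We write $\|\cdot\|$ for the supremum norm.

Put $\vec S_x=\sqrt{\sigma_x}\,\Omega_x$ with $|\Omega_x|=1$, and $q_{xy}=\Omega_x\cdot\Omega_y$. The singlet field $\sigma$ has the weight $e^{-NS_{\rm eff}}$, with

$$S_{\rm eff}=\sum_x\big[U(\sigma_x)-\nu\log\sigma_x\big]-F(J),\qquad J_{xy}=\kappa\sqrt{\sigma_x\sigma_y},\qquad\nu=\tfrac12-\tfrac1N, \tag{3}$$

$$F(J)=\frac1N\log Z_J[1],\qquad Z_J[T]=\int T\,\exp\Big(N\sum_eJ_eq_e\Big)\prod_xd\Omega_x. \tag{4}$$

Here $e$ runs over the bonds and $d\Omega$ is the normalized measure on the sphere.

We first show that for $N\ge2$, complex $J$ with $\|J\|\le j_0=1/(10D)$, and every monomial $T$ in the $q_{xy}$, $x\ne y$,

$$Z_J[1]\neq0,\qquad |Z_J[T]|\le|Z_J[1]|. \tag{5}$$

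Since $|q_{xy}|<1$ almost everywhere, $Z_J[T]\to0$ as $\deg T\to\infty$. So $z_*=\sup_T|Z_J[T]|$ is attained. It is positive, because $\exp(-N\sum J_eq_e)$ is a uniform limit of polynomials in $q$ and $Z_J$ takes the value 1 on it.

Suppose $\Omega_x$ occurs in $T$ through the factors $q_{xy_1},\dots,q_{xy_m}$, with $m\ge1$. Partial integration of the spherical Laplacian at $x$ gives

$$m(m+N-2)Z_J[T]=\sum_{a\ne b}Z_J\Big[\frac{q_{y_ay_b}T}{q_{xy_a}q_{xy_b}}\Big]+N\sum_{y\sim x}J_{xy}\sum_aZ_J\Big[\frac{q_{y_ay}T}{q_{xy_a}}-q_{xy}T\Big], \tag{6}$$

where $q_{yy}=1$. All the quotients are monomials. Hence

$$|Z_J[T]|\le\frac{m-1+2N/5}{m+N-2}\,z_*<z_*.$$

The supremum is therefore attained at $T=1$, which proves (5).

Thus $F$ is analytic for $\|J\|<j_0$, and $|\partial F/\partial J_e|=|\langle q_e\rangle_J|\le1$ there. This bound also holds for all real $J$. By Euler's relation $F=\sum_e\sum_{m\ge2}F_{e,m}$, where $mF_{e,m}$ is the part of degree $m$ of $J_e\langle q_e\rangle_J$. Cauchy's estimate gives $|F_{e,m}|\le(\|J\|/j_0)^m$, and $F_{e,2}=J_e^2/2$.

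The Taylor coefficients of $F$ are cumulants in a product measure, so they vanish unless their bonds form a connected set. Hence $F_{e,m}$ depends only on sites within distance $m$ of $e$. For complex $\sigma$ with $\|\sigma-1\|\le\frac12$ it is bounded by $(15D\kappa)^m$. Cauchy's estimate in $\sigma$ now gives, for $\kappa\le1/(30D)$, $\|\sigma-1\|\le\frac14$ and all $n,r$,

$$\sum_{x_2,\dots,x_n}\big(1+\max_j|x_j-x_1|\big)^r\,\Big|\frac{\partial^n}{\partial\sigma_{x_1}\cdots\partial\sigma_{x_n}}\Big(F-\frac{\kappa^2}2\sum_{\langle xy\rangle}\sigma_x\sigma_y\Big)\Big|\le C_{n,r}\,\kappa^3, \tag{7}$$

uniformly in $N$ and $L$.

We shall compare (2) with a scalar model on the same lattice. Fix the deformation of $A_k$,

$$P(\Phi)=\lambda\Phi^{k+1}+\sum_{n=1}^{k-1}\zeta_n\Phi^n,\qquad\lambda>0,\quad\zeta_n\in\mathbb R. \tag{8}$$

Let $K_0=-\Delta$, with symbol $K_0(p)=\sum_j4\sin^2(p_j/2)$, and let $G$ be the kernel of $(K_0+L^{-2})^{-1}$. Normal ordering is ${:}P{:}_c=e^{-c\partial^2/2}P$. The *scalar model* has the weight

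$$\exp\Big\{-\tfrac12(\phi,K_0\phi)-L^{-D}\sum_xP_L(L^d\phi_x)\Big\}, \tag{9}$$

$$P_L={:}P{:}_{c_L}+(\tfrac12+b_L)\Phi^2,\qquad c_L=L^{2d}G(0),\qquad b_L=\begin{cases}0,&D=2,\\ 48\lambda^2\sum_xG(x)^3,&D=3.\end{cases} \tag{10}$$

This is the standard lattice approximation of the $P(\Phi)_D$ field with free mass 1 on the unit torus. We use its known convergence: for trigonometric polynomials $t$, the variables

$$\Phi_L(t)=L^{d-D}\sum_xt(x/L)\,\phi_x \tag{11}$$

converge jointly in law to the smeared $P(\Phi)_D$ field as $L\to\infty$. See [21] for $D=2$ and [22] for $D=3$; compare also [23, Theorem 2.2].

## 3 The critical behaviour

Let $\bar F(j)$ be $L^{-D}F$ at constant $J_e=j$. On constant fields $S_{\rm eff}=L^D(U+W)$, where $W(\sigma)=-\nu\log\sigma-\bar F(\kappa\sigma)$. With $u=\sigma-1$ we define the critical potential and the leading coupling by

$$U^c(\sigma)=-\sum_{n=0}^k\frac{W^{(n)}(1)}{n!}u^n,\qquad g=\frac{W^{(k+1)}(1)}{(k+1)!}=\frac{\nu}{k+1}+O(\kappa^{k+1}). \tag{12}$$

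So $U^c+W$ is the Taylor remainder of $W$. As $k$ is odd, the corresponding remainder of $-\log\sigma$ is

$$R(\sigma)=\int_1^\sigma(s-1)^k\frac{ds}{s}\ge c\min(|u|^{k+1},|u|^k).$$

By analyticity, the remainder of $\bar F(\kappa\sigma)$ is $O(|\kappa u|^{k+1})$ for $\sigma\le2$. Since $|\bar F'|\le D$, it is $O(\kappa u^k)$ for $\sigma\ge2$. For small $\kappa$ and large $N$ we obtain global stability,

$$U^c+W\ge\tfrac14R\quad\text{on }(0,\infty). \tag{13}$$

At $U=U^c$, $\sigma\equiv1$, the Hessian of $S_{\rm eff}$ annihilates constants. Its symbol is therefore

$$zK(p)=\sum_x(1-\cos px)\frac{\partial^2F}{\partial\sigma_0\partial\sigma_x},\qquad z=\frac1{2D}\sum_x|x|^2\frac{\partial^2F}{\partial\sigma_0\partial\sigma_x}=\frac{\kappa^2}2+O(\kappa^3).$$

We extend such symbols to continuous momenta by taking relative coordinates in $[-L/2,L/2]^D$ and averaging over lattice symmetries and permutations of the arguments. Their values at the lattice momenta are unchanged. By (7), each derivative of $K$ is uniformly bounded, and

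$$\tfrac12K_0\le K\le2K_0,\qquad K(p)-K_0(p)=O(|p|^4). \tag{14}$$

The Hessian has corank one, and the singularity is of type $A_k$.

The double scaling limit is $L\to\infty$, $\kappa\to\kappa_*\in(0,\kappa_0)$, with

$$g\,z^{-\frac{k+1}2}\Big(\frac{L^{2\alpha}}N\Big)^{\frac{k-1}2}=\lambda,\qquad\phi_x=\sqrt{Nz}\,(\sigma_x-1). \tag{15}$$

Such sequences exist for all $\lambda$ and $\kappa_*$. Indeed, each Taylor coefficient of $F$ is independent of $L$ for large $L$. It is a rational function of $N$, bounded by (5), so it converges. Thus $g$, $z$ and the coefficients of $U^c$ converge to analytic functions of $\kappa$. The limit $\gamma(\kappa)$ of $gz^{-(k+1)/2}$ has a pole at zero with positive leading coefficient, so it decreases strictly for small $\kappa$. Take $N=\lfloor(\gamma(\kappa_*)/\lambda)^{2/(k-1)}L^{2\alpha}\rfloor$ and solve (15) for $\kappa$ by the intermediate value theorem.

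From now on constants may depend on $D,k,\kappa_*$ and $P$, and $X\lesssim Y$ means $X\le C(\log L)^CY$. We deform the potential by a finite sum

$$N(U-U^c)=\sum_{i}\ \sum_{1\le n\le\min(i,k)}a_{in}L^{-i\alpha}\phi^n,\qquad|a_{in}|\lesssim1. \tag{16}$$

This changes each $f_r$ by $\lesssim1/N$. We also fix

$$\varepsilon=\frac{\alpha}{k+10},\qquad\eta=\frac{\varepsilon\alpha}{2k+6},\qquad\vartheta=L^{-\eta},\qquad M=\lceil10/\eta\rceil. \tag{17}$$

Both models obey a first bound on large fields,

$$\mathbf P\big(\|\phi\|>L^{\alpha-2\varepsilon}\big)\le L^{-2}. \tag{18}$$

To see this, note that both are nearest-neighbour ferromagnets, and so reflection positive in planes between sites. The chessboard estimate [24] states that for every interval $I$

$$\mathbf P(\sigma_x\in I)\le\mathbf P(\sigma_y\in I\text{ for all }y)^{1/L^D}.$$

Let $|I|=1/N$. Since $|\partial F/\partial J_e|\le1$, the event on the right has the unnormalized weight $\big(e^{O(1)}\int_Ie^{-N(U+W)}d\sigma\big)^{L^D}$. The partition function is at least this weight for $I=[1,1+1/N]$. By (13) and (16),

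$$\mathbf P(\sigma_x\in I)\le N\int_I\exp\big\{-\tfrac14NR(\sigma)+(\log L)^C(1+|u|^k)\big\}\,d\sigma.$$

For $|u|\ge cL^{-2\varepsilon}$ we have $NR\ge c'L^{2\alpha-2\varepsilon(k+1)}$, a positive power of $L$. Summing over intervals and sites gives (18).

For the scalar model use unit intervals of $\phi$, on which the kinetic energy per site is bounded. With $u=L^{-\alpha}\phi$, its single-site potential is $\lambda L^{2\alpha}u^{k+1}$ up to an error $\lesssim1+|u|^k$. The same argument applies.

Finally, write the weight of the sigma model as $\exp\{-\frac12(\phi,K\phi)-\mathcal V(\phi)\}$. We approximate $\mathcal V$, and later its images at length scale $\ell$, by polynomials

$$V_\ell=\sum_{i=1}^M\sum_{n=1}^{i+2}L^{-i\alpha}V_\ell^{in}(\phi). \tag{19}$$

Here $V^{in}_\ell$ is translation invariant and homogeneous of degree $n$, and we call $i$ its order. Its symbol $v_{in}(\ell;p_1,\dots,p_n)$ is defined for total momentum zero. It is symmetric, even under $p\to-p$, and normalized so that $\sum_x\phi_x^n$ has symbol 1.

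For $V_1$ we take the Taylor polynomial of $\mathcal V$ of degree $M+2$. The term of degree $n\ge3$ of the critical action carries the factor $N^{1-n/2}$ and is given the order $n-2$. The terms (16) give $v_{in}(1;p)=a_{in}$ for $n\le i$. By (7), the symbols $v_{i,i+2}(1;p)$ are bounded together with each derivative. The Taylor remainder is at most $CNL^D\|u\|^{M+3}$, so

$$|\mathcal V-V_1|\le L^{-2}\qquad\text{for }\|\phi\|\le\vartheta L^\alpha. \tag{20}$$

By (12) and (15),

$$v_{i,i+2}(1;0)=0\quad(i<k-1),\qquad v_{k-1,k+1}(1;0)=\lambda. \tag{21}$$

The potential of the scalar model is exactly of the form (19) and also satisfies (21). We mark its quantities by a superscript 0. For $D=2$ all its terms have order $k-1$. For $D=3$ its nonzero symbols at $\ell=1$ are

$$v^0_{24}=\lambda,\qquad v^0_{22}=-6\lambda G(0),\qquad v^0_{42}=\zeta_2+\tfrac12+b_L,\qquad v^0_{51}=\zeta_1. \tag{22}$$

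## 4 Deformation of the singularity and counter terms

Let $\chi$ be smooth and nonincreasing, equal to 1 on $[0,4D]$, positive below $8D$, and zero from $8D$ on. For $1\le\ell\le L$ put

$$\chi_\ell(p)=\chi(\ell^2K_0(p)),\qquad\Gamma_\ell=-\partial_\ell\chi_\ell/K,\qquad\Gamma^0_\ell=-\partial_\ell\chi_\ell/K_0.$$

Then $\chi_1=1$. The function $\chi_{\ell/2}$ equals 1 on the support of $\chi_\ell$ and vanishes for $|p|\ge16/\ell$. The covariance $\Gamma_\ell$ is supported where $|p|$ is comparable to $1/\ell$. By (14), for every multi-index $\beta$,

$$|\partial^\beta\Gamma_\ell|\le C\ell^{1+|\beta|},\qquad|\partial^\beta(\Gamma_\ell-\Gamma^0_\ell)|\le C\ell^{-1+|\beta|}. \tag{23}$$

In each model we define $V_\ell$ by the flow equation

$$\partial_\ell V_\ell=\frac12\sum_{x,y}\Gamma_\ell(x-y)\big(\partial_x\partial_yV_\ell-\partial_xV_\ell\,\partial_yV_\ell\big), \tag{24}$$

where $\partial_x=\partial/\partial\phi_x$, discarding constants and terms of order greater than $M$. For the symbols this reads

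$$\partial_\ell v_{in}(p)=\binom{n+2}2L^{-D}\sum_q\Gamma_\ell(q)\,v_{i,n+2}(p,q,-q)-\frac12\sum_{\substack{i'+i''=i\\ n'+n''=n+2}}n'n''\,{\rm Sym}\big[v_{i'n'}\,\Gamma_\ell\,v_{i''n''}\big]. \tag{25}$$

The sum over $q$ runs over the lattice momenta. In the last term $\Gamma_\ell$ carries the momentum exchanged between the two vertices. The system is triangular when the pairs $(i,n)$ are ordered by increasing $i$ and then by decreasing $n$.

Terms with $n=i+1$ are never generated. Moreover $v_{i,i+2}(\ell;0)$ is independent of $\ell$, because there is no loop term and $\Gamma_\ell(0)=0$.

Power counting is governed by

$$\omega=\omega_{in}=i\alpha+nd-D=\begin{cases}\alpha(i-k+1),&D=2,\\ \alpha(i+n-6),&D=3.\end{cases}$$

Thus $\omega\in\alpha\mathbb Z$, and $\omega+2\ge\alpha$ for $n\ge2$. We set $a_{in}=0$ if $\omega>0$. The other counter terms are fixed successively by

$$v_{in}(L;0)=v^0_{in}(L;0)\qquad(\omega\le0). \tag{26}$$

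This determines $a_{in}$ for $n\le i$, since it enters the left side as an additive constant. Only degrees $n\le k$ occur, as (16) requires. For $n=i+2$ the condition $\omega\le0$ means $i\le k-1$, and (26) already holds by (21).

We claim that $|a_{in}|\lesssim1$ and that, for $1\le\ell\le L$, $|p_j|\le16/\ell$ and every $\beta$,

$$|\partial^\beta v^0_{in}|\lesssim\ell^{\omega+|\beta|},\qquad|\partial^\beta(v_{in}-v^0_{in})|\lesssim\ell^{\omega+|\beta|-\alpha/2}. \tag{27}$$

Assume this for all earlier pairs. We have $\omega_{i,n+2}=\omega+D-2$ and $\omega_{i'n'}+\omega_{i''n''}=\omega-2$. The loop sum has $O((L/\ell)^D)$ terms. So the derivative $\partial^\beta$ of the right side of (25) is $\lesssim\ell^{\omega+|\beta|-1}$. In the difference of the two models each term gains a factor $\ell^{-\alpha/2}$, by (23) or (27). We now integrate in three steps.

1. *Zero momentum, $\beta=0$.* For $v^0$ and $\omega\ge0$, integrate upward from $\ell=1$. The only nonzero $v^0_{in}$ with $\omega<0$ is $v^0_{22}$ for $D=3$, where $\omega=-1$. It satisfies
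$$v^0_{22}(L;0)=6\lambda\Big[L^{-3}\sum_{q\ne0}\frac{1-\chi_L(q)}{K_0(q)}-G(0)\Big]=O(L^{-1}),$$
and we integrate downward from $L$. For the difference, integrate upward if $\omega\ge\alpha$, and downward from (26) if $\omega\le0$. At $\ell=1$ this gives $|a_{in}|\lesssim1$.

2. *Derivatives with $|\beta|\ge2$.* These occur only for $n\ge2$, so $\omega+|\beta|-\alpha/2>0$. Integrate upward. The momenta lie in the required domain at all smaller scales.

3. *The remaining cases with $|\beta|\le1$.* For $\ell\le16n$ direct integration suffices. For larger $\ell$ the momentum domain is convex. The first derivatives vanish at $p=0$ by evenness, so Taylor's formula reduces the claim to steps 1 and 2.

This proves (27). None of the integrations of the difference produces a new logarithm.

Next we pass to coordinate space. A symbol supported in $|p_j|\le16/\ell$, with derivatives bounded by $C_\beta B\ell^{|\beta|}$, has a kernel whose absolute sum is $O(B)$. This follows by partial integration and periodization. In particular $\|\chi_\ell\xi\|\le C_\chi\|\xi\|$, with $C_\chi$ independent of $\ell$ and $L$.

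Call a real field an *$\ell$-field* if its Fourier transform is supported where $\chi_\ell>0$. On $\ell$-fields we may multiply each leg of a symbol by $\chi_{\ell/2}$. Then (27) bounds the associated multilinear forms:

$$|V_\ell^{in}(\xi_1,\dots,\xi_n)|\lesssim\ell^{\omega}\|\xi_1\|_1\prod_{j\ge2}\|\xi_j\|.$$

The difference of the two models has an extra factor $\ell^{-\alpha/2}$.

The allowed size of the field at scale $\ell$ will be

$$h=h_\ell=\vartheta L^\alpha\ell^{-2/(k-1)}.$$

Put $H=\ell^dh=\vartheta(L/\ell)^\alpha$. For $\ell\le L^{1-\varepsilon}$,

$$H\ge\vartheta^{-(2k+5)},\qquad L^{-i\alpha}\ell^{\omega}h^{n-2}=\ell^{-2}\vartheta^iH^{n-i-2}. \tag{28}$$

Let $\psi,\xi$ be $\ell$-fields with $\|\psi\|\le h$. Since $n\le i+2$, we obtain in both models

$$|V_\ell'(\psi)\xi|\lesssim\vartheta\ell^{-2}h\|\xi\|_1,\qquad|V''_\ell(\psi)(\xi,\xi)|\lesssim\vartheta\ell^{-2}\|\xi\|_1\|\xi\|, \tag{29}$$

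and for their difference

$$|V_\ell(\psi)-V^0_\ell(\psi)|\lesssim L^D\ell^{-2-\alpha/2}h^2. \tag{30}$$

The terms of order greater than $M$ discarded in (24) are $\lesssim L^D\ell^{-3}h^2\vartheta^{M+1}$, hence at most $L^{-4}$.

If also $\ell\ge L^\varepsilon$, the first derivative is dominated by the stable term of the singularity:

$$\big|V'_\ell(\psi)\xi-(k+1)\lambda L^{-(k-1)\alpha}(\xi,\psi^k)\big|\lesssim\vartheta^k\ell^{-2}h\|\xi\|_1. \tag{31}$$

Indeed, the scalar model has no terms of order below $k-1$, and $v^0_{k-1,k+1}\equiv\lambda$. Its other terms have $i\ge k$ or $n\le i$, and (28) applies. The sigma model differs from it by terms with the factor $\ell^{-\alpha/2}\le\vartheta^{k+3}$.

## 5 Elimination of the large momenta

This section applies to both models, with $K_0$ in place of $K$ for the scalar one. Let $\ell_*$ be the largest power of 2 not exceeding $L^{1-\varepsilon}$. All scales below lie in $[1,\ell_*]$.

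We introduce a measure $\mathbf Q$ on paths $\ell\mapsto\psi_\ell$ of $\ell$-fields. The zero mode is independent of $\ell$ and carries Lebesgue measure. In a real orthonormal Fourier basis, the other modes are independent Brownian motions evaluated at the times $\chi_\ell(p)/K(p)$. As $\ell$ decreases, $\psi_\ell$ has independent increments with covariance $\Gamma_\ell|d\ell|$.

Under the probability measure $\mathbf P\propto e^{-\mathcal V(\psi_1)}\mathbf Q$, the field $\phi=\psi_1$ has the law of our model. We write

$$\psi_\ell=\chi_\ell\phi+X_\ell. \tag{32}$$

The modes of $X$ are Brownian bridges, independent of $\phi$. So $X_\ell$ is Gaussian under $\mathbf P$ too, with covariance $\chi_\ell(1-\chi_\ell)/K$. Its variance at a site is $O(\ell^{-2d})$, and its increments have variance at most $L^C|\ell-\ell'|$. The Gaussian maximal inequality and a sum over sites show that the event

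$$\mathcal N=\{\|X_\ell\|\le\vartheta^{-1}\ell^{-d}\text{ for all }\ell\le\ell_*\}$$

has probability at least $1-L^{-2}$. By (28), $\vartheta^{-1}\ell^{-d}\le\vartheta^{2k+4}h_\ell$.

As long as the field stays small, the truncated flow describes its law. Let $G_\ell$ be the event that $\|\psi_s\|<h_s$ for all $s\le\ell$. On the space of $\ell$-fields define

$$\mu_\ell(d\psi)=Z_\ell^{-1}e^{-\mathcal H_\ell(\psi)}d\psi,\qquad\mathcal H_\ell=\tfrac12(\psi,K\chi_\ell^{-1}\psi)+V_\ell(\psi).$$

We claim that, with a suitable constant $Z_\ell$,

$$\mathbf P(G_\ell,\ \psi_\ell\in d\psi)=(1+O(L^{-2}))\,\mu_\ell(d\psi)\qquad\text{on }\{\|\psi\|\le h_\ell/2\}. \tag{33}$$

Condition $\mathbf Q$ on $\psi_\ell=\psi$, and run $s$ from $\ell$ down to 1. On $G_\ell$, Itô's formula together with (20) and (24) gives

$$\mathcal V(\psi_1)=V_\ell(\psi)+\int(\nabla V_s,d\psi_s)+\frac12\int_1^\ell(\nabla V_s,\Gamma_s\nabla V_s)\,ds+{\rm const}+O(L^{-2}).$$

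Stop both integrals when $\|\psi_s\|$ first reaches $h_s$. Their integrands are then bounded. By Girsanov's theorem, the exponential of minus their sum is the density of a process with drift $-\Gamma_s\nabla V_s$ up to the stopping time. So (33) holds with an extra factor, namely the probability that this process is never stopped.

By (23) and (29), its drift at scale $s$ is $\lesssim\vartheta h_s/s$. The displacement due to the drift between $\ell$ and $s$ is therefore $\lesssim\vartheta h_s$. Its Gaussian part has variance $\lesssim s^{-2d}$ at a site, and stays below $\vartheta^{-1}s^{-d}$ with probability at least $1-L^{-2}$. The process starts with $\|\psi\|\le h_\ell/2\le h_s/2$, so on this event it is never stopped. This proves (33).

The stable term now improves the bound on the field. For fixed $\rho>0$, large $L$ and $L^\varepsilon\le\ell\le\ell_*$, we claim

$$\mu_\ell\big(\rho h<\|\psi\|\le h/4\big)\le L^{-2}\mu_\ell\big(\|\psi\|\le h/2\big). \tag{34}$$

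Take $\xi=\chi_\ell\delta_x$, for which $\|\xi\|_1\le C$ and $\|\xi\|\le C\ell^{-D}$. The derivative of $\mathcal H_\ell$ along $\xi$ is

$$Y_x=(K\psi)_x+V'_\ell(\psi)\xi.$$

By (29), the second derivative is at most $C\ell^{-D-2}$.

Suppose $\|\psi\|\le h/4$ and $\pm Y_x\ge\vartheta^{-1}\ell^{-2-d}$. The translation $\psi\to\psi\mp\ell^{2+d}\xi$ lowers $\mathcal H_\ell$ by at least $\vartheta^{-1}-C$. It moves $\psi$ by $O(\ell^{-d})=o(h)$. These fields therefore have measure at most $e^{C-1/\vartheta}\mu_\ell(\|\psi\|\le h/2)$. The sum over sites and signs is less than the right side of (34).

It remains to show that every other field with $\|\psi\|\le h/4$ has $\|\psi\|\le\rho h$. Put $y=\psi/h$. By (14), $\|(K-K_0)y\|\le C\ell^{-4}$. The bound on all $|Y_x|$, together with (31), gives

$$\ell^2K_0y+(k+1)\lambda\vartheta^{k-1}\chi_\ell(y^k)=o(\vartheta^{k-1}) \tag{35}$$

uniformly. In particular $\|K_0y\|\le C\vartheta^{k-1}\ell^{-2}$.

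For $t>0$ we have $y=e^{-tK_0}y+\int_0^te^{-sK_0}K_0y\,ds$. The gradient bound for the lattice heat kernel then gives

$$\|\nabla y\|\le Ct^{-1/2}\|y\|+Ct^{1/2}\|K_0y\|.$$

With $t=\ell^2\vartheta^{1-k}$ we find $\|\nabla y\|=o(1/\ell)$. The kernel of $\chi_\ell$ has sum 1 and first absolute moment $O(\ell)$. Thus $\chi_\ell(y^k)=y^k+o(1)$.

At a site where $|y|$ is maximal, $K_0y$ and $y^k$ cannot have opposite signs, since $k$ is odd. So (35) forces $\|y\|^k=o(1)$, and (34) follows.

We combine these two estimates by induction over dyadic scales. Set $\rho=1/(32C_\chi)$ and

$$B_\ell=G_\ell\cap\{\|\psi_s\|\le\rho h_s\text{ for all dyadic }s\le\ell\}.$$

For $s\le2L^\varepsilon$ we have $L^{\alpha-2\varepsilon}=o(h_s)$. By (18) and (32), the event $\mathcal N\cap B_\ell$ has probability at least $1-2L^{-2}$ at the first dyadic $\ell\ge L^\varepsilon$.

Suppose $\mathcal N\cap B_\ell$ occurs. For $\ell\le s\le2\ell$ we have $\psi_s=\chi_s\psi_{\ell/2}+X_s$ and $h_{\ell/2}\le4h_s$. Hence

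$$\|\psi_s\|\le(4C_\chi\rho+o(1))h_s\le h_s/4.$$

Thus $G_{2\ell}$ occurs, and $B_{2\ell}$ can fail only if $\rho h_{2\ell}<\|\psi_{2\ell}\|\le h_{2\ell}/4$. By (33), $\mu_{2\ell}(\|\psi\|\le h_{2\ell}/2)\le2$. So (33) and (34) bound the probability of this failure by $4L^{-2}$. There are $O(\log L)$ steps, and we arrive at

$$\mathbf P(B_{\ell_*})\ge1-L^{-1}. \tag{36}$$

## 6 The double scaling limit

Put $\ell=\ell_*$ and consider the set of $\ell$-fields

$$\mathcal E=\{\|\psi\|\le h/2,\quad(\psi,\chi_\ell^{-1}\psi)\le L^Dh^2\}.$$

By (32), and since $\psi_{\ell/2}$ and $\phi$ have the same modes on the support of $\chi_\ell$,

$$(\psi_\ell,\chi_\ell^{-1}\psi_\ell)\le2L^D\|\psi_{\ell/2}\|^2+2(X_\ell,\chi_\ell^{-1}X_\ell).$$

On $B_\ell$ the first term is at most $L^Dh^2/2$. The second has expectation $O(L^Dh^2H^{-2})$. Markov's inequality and (36) give $\mathbf P(G_\ell,\psi_\ell\in\mathcal E)=1-O(L^{-\eta})$ in both models. By (33), the law of $\psi_\ell$ is then within $O(L^{-\eta})$ in total variation of the restriction of $\mu_\ell$, respectively $\mu_\ell^0$, to $\mathcal E$.

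On $\mathcal E$, (14) and (30) imply

$$|\mathcal H_\ell-\mathcal H^0_\ell|\lesssim L^Dh^2\ell^{-2-\alpha/2}=(L/\ell)^DH^2\ell^{-\alpha/2}\le CL^{11\varepsilon/2-\alpha/2}\le CL^{-\varepsilon}.$$

The two restricted measures are thus proportional up to a factor $1+O(L^{-\eta})$. Both have mass $1+O(L^{-\eta})$, so their distance is $O(L^{-\eta})$. For $|p|\le L^{\varepsilon-1}$ the modes of $\psi_\ell$ are those of $\phi$. Together with the convergence of (11), this proves our result.

*Let $(D,k)$ be as in (1), let $0<\kappa_*<\kappa_0(D,k)$, and let $P$ be any polynomial (8). Take the limit (15) with the potential defined by (12), (16) and (26). Then the couplings $f_r$ tend to their critical values. The joint laws of the modes $\hat\phi(p)$, $|p|\le L^{\varepsilon-1}$, in the sigma model and in the scalar model (9) have total variation distance $O(L^{-\eta})$. Consequently the singlet variables*

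$$L^{d-D}\sqrt{Nz}\,\sum_xt(x/L)\,\big(\vec S_x^{\,2}-1\big), \tag{37}$$

*with $t$ ranging over trigonometric polynomials, converge jointly in law to the $P(\Phi)_D$ field on the unit torus.*

We now determine the form of the counter terms, beginning with $D=2$. For $i<k-1$ the scalar model has no terms. These $a_{in}$ are therefore independent of $\zeta$, and (27) holds for them without logarithms.

At order $k-1$, equation (25) is linear with a source from lower orders. Between scales 1 and $L$ its homogeneous part acts on local polynomials as $e^{\tau\partial^2/2}$, where

$$\tau=L^{-2}\sum_{q\ne0}\frac{1-\chi_L(q)}{K(q)}.$$

By (14), $\tau-\tau^0=O(1)$. Subtract from the solution the homogeneous solution with initial value $e^{-(\tau-\tau^0)\partial^2/2}P_L$. By (26), the remainder vanishes at $\ell=L$, $p=0$. Its equation and boundary data contain neither $\zeta$ nor logarithms, so the induction for the difference in (27) bounds its initial value by a constant. Therefore

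$$N(U-U^c)=\sum_{i=1}^{k-1}L^{-i\alpha}Q_i(\phi)+L^{-2}\sum_{n=1}^{k-1}\phi^n\sum_{0\le 2j\le k+1-n}\frac{(n+2j)!}{n!\,j!}\Big(-\frac c2\Big)^j\zeta_{n+2j}, \tag{38}$$

$$c=c_L+\tau-\tau^0=\frac{k-1}{8\pi}\log N+O(1).$$

Here $\zeta_k=0$ and $\zeta_{k+1}=\lambda$. The $Q_i$ are polynomials of degree at most $i$, with bounded coefficients independent of $\zeta$. The second sum is the normal ordering predicted in [5]. The first contains shifts of the critical point of the kind computed in [7, 8].

For $D=3$ the flow preserves the condition that $i-n$ is even. Six counter terms remain, and $N$ is comparable to $L$:

$$N(U-U^c)=\frac{a_{11}\phi}{L^{1/2}}+\frac{a_{22}\phi^2}{L}+\frac{a_{31}\phi+a_{33}\phi^3}{L^{3/2}}+\frac{a_{42}\phi^2}{L^2}+\frac{a_{51}\phi}{L^{5/2}}. \tag{39}$$

By (22), neither logarithms nor $\zeta$ occur before the pair $(4,2)$. Hence the first four coefficients, and also $a_{42}-v^0_{42}(1)$, are bounded and independent of $\zeta$. The terms of order 5 depend at most linearly on those of order 4. Since $\sum_xG(x)^3=(16\pi^2)^{-1}\log L+O(1)$,

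$$a_{42}=\zeta_2+\frac{3\lambda^2}{\pi^2}\log N+O(1),\qquad a_{51}=\zeta_1+O(\log N), \tag{40}$$

where the last remainder is independent of $\zeta_1$.

In both dimensions, $\zeta_n$ multiplies $(\sigma-1)^n$ in $U$ with a coefficient of size

$$N^{-\frac{k+1-n}{k+1-D(k-1)/2}}.$$

This confirms the critical indices of [4].

The restriction to $k\le2$ in $D=3$, however, does not persist. The calculations of [4, 5] neglect the ratio of the vector mass to the cutoff. The function $W$ is then a cubic polynomial, and $g$ vanishes. On the lattice (12) gives $g\to\frac18+O(\kappa_*^4)$, and the $(\vec S^{\,2})^3$ model has the $\Phi^4_3$ field as its double scaling limit.

## 7 Remark: The cases left open

Small $\kappa$ means that the vector mass is large in lattice units. This assumption was used only in Sections 2 and 3. The proof extends to any other $\kappa$ for which the conclusions of those sections can be established.

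The torus has a fixed size in the scaled variables, and we have not treated unbounded volume. The marginal case $D=3$, $k=5$ has $\alpha=0$ and lies outside the method.

For even $k$ the singular point is not a minimum of the action. The complex contours proposed for this case in [4] do not define probability measures, and the arguments of Section 5 do not apply to them.
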